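\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newenvironment{cond}[1]{\par\medskip\noindent\textbf{Condition (#1).}\ }{\par\medskip}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sPi}{\mathsf{\Pi}}
\newcommand{\pimax}{\pi^{\max}}
\newcommand{\pimin}{\pi^{\min}}

\title{The invariant measures of the filter of a hidden Markov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

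\begin{document}
\maketitle

\begin{abstract}
We classify the invariant measures of the filter of an ergodic hidden Markov model in Polish state spaces. Our one assumption holds whenever the signal is countable, or is positive Harris and the observations have a density, which may vanish. The invariant measures correspond to the probability measures on a finite-dimensional simplex that are fixed by a transitive permutation group. This yields two necessary and sufficient conditions for unique ergodicity: a finite-time inequality with the sharp constant $1/2$, and a qualitative merging condition. For finite models, unique ergodicity is decidable in polynomial time and implies exponential stability. For countable models, we show that Kaijser's conditions are not necessary and give a rank one condition that is. This settles a problem of Chigansky and van Handel.
\end{abstract}

\section{Introduction}

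Let $(X_n)$ be an ergodic Markov chain that is seen only through observations $(Y_n)$. The conditional distributions $\pi_n=\PP(X_n\in\cdot\,|Y_1,\ldots,Y_n)$ form a Markov chain of their own, the \emph{filter}. Blackwell \cite{Bla57} wrote the entropy rate of the observations as an integral against an invariant measure of the filter. He conjectured that this measure is unique when the signal $(X_n)$ is finite and irreducible, and Kaijser \cite{Kai75} pointed out that the conjecture is false.

Two questions result. How can one tell whether the filter of a given model is uniquely ergodic? And what are its invariant measures when it is not? We answer both for a class of models that contains all those with a countable signal.

\subsection{Finite and countable signals}

Here the filter is a normalized product of nonnegative matrices, one for each observation. For finite signals, Kochman and Reeds \cite{KR06} showed that it is uniquely ergodic if the closed cone generated by these products contains a matrix of rank one. Kaijser \cite{Kai11} gave two sufficient conditions, (B1) and (B), for countable signals.

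The closest earlier work is that of Chigansky and van Handel \cite{CvH10}. They proved that a contraction condition (C) is sufficient for countable signals, and necessary if the observations are countable too. They also proved that the rank one condition is necessary for finite signals, when the observations are countable or have a continuous density. Neither criterion is a finite test. Condition (C) must be checked for every $\varepsilon>0$ and involves the unknown stationary filters, while the rank one condition involves a limit of products. It is left open in \cite[Section 6.1]{CvH10} whether (B1), (B) or a variant is necessary for countable signals.

\subsection{General signals and related structure theorems}

Following the approach of Kunita \cite{Kun71}, van Handel \cite{vH09} proved unique ergodicity for absolutely regular signals whose observations have a strictly positive density; see \cite{TvH12,TvH14} for extensions under similar nondegeneracy assumptions. Kaijser \cite{Kai13} gave a sufficient coupling condition for a class of models with densities. For finite models, Mehta \cite{Meh26} recently derived filter stability by duality, from observability or from nondegeneracy together with detectability.

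Our results have relatives in other fields. Berbee \cite{Ber86} showed that the absolute regularity coefficients of a stationary ergodic sequence tend to $1-1/p$ for some $p\in\{1,2,\ldots,\infty\}$. Theorem~\ref{thm:rank} is a conditional counterpart for Markov chains. Finite extensions of factors of Markov shifts appear in the work of Rahe \cite{Rah79} and de la Rue \cite{dlR05}. Benoist, Pellegrini and Szczepanek \cite{BPS24} classified the invariant measures of finite-dimensional quantum trajectories by the orbits of a minimal unitary group. Theorem~\ref{thm:class} has the same form as their theorem, although the models and the proofs differ.

\subsection{Contributions of this paper}

We measure the dependence between $X_0$ and $X_n$ given $Y_1,\ldots,Y_n$ by a random variable $\beta_n\in[0,1]$. Theorem~\ref{thm:rank} shows that every model has a \emph{rank} $r\in\{1,2,\ldots,\infty\}$ such that $\beta_n\ge1-1/r$ almost surely and $\EE\beta_n\to1-1/r$. For models of finite rank, Theorem~\ref{thm:class} lists all invariant measures of the filter.

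Theorem~\ref{thm:crit} then characterizes unique ergodicity in two ways. The first is that $\beta_n<1/2$ with positive probability for a single $n$. The second is that initial laws which the observations cannot tell apart do not keep their filters mutually singular forever. Both apply to general signals and degenerate observations. For countable signals, Theorem~\ref{thm:count} reduces the question to pairs of states and solves the open problem of \cite{CvH10}. For finite models, Theorem~\ref{thm:fin} reduces it to linear programming.

We give no criterion for unique ergodicity of models of infinite rank. Section~\ref{sec:sharp} shows that both of our criteria fail there, so the assumption cannot be removed.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model and states the results. Section~\ref{sec:max} determines the structure of Kunita's maximal filter, on which the rest depends. The main theorems are proved in Sections~\ref{sec:class} and~\ref{sec:crit}. Section~\ref{sec:ex} treats sufficient conditions and counterexamples, and the Appendix contains two elementary proofs.

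\section{Preliminaries and main results}\label{sec:prelim}

\subsection{The setup and standing assumptions}

Let $E$ and $F$ be Polish spaces. The model consists of
\begin{enumerate}
\item[(1)] a transition kernel $K(x,dy,dx')$ from $E$ to $F\times E$;
\item[(2)] an ergodic invariant probability measure $\lambda$ for the signal kernel $P(x,dx')=K(x,F,dx')$.
\end{enumerate}
Let $\PP$ be the law of the stationary process $(X_n,Y_n)_{n\in\mathbb Z}$ in which $X_0\sim\lambda$ and $(Y_{n+1},X_{n+1})$ has law $K(X_n,\cdot)$ given the past. The shift $\Theta$ is ergodic under $\PP$. Indeed, by the Markov property an invariant event is a.s.\ determined by $X_0$, and $\lambda$ is ergodic. We write
\[
\cF^Y_{m,n}=\sigma\{Y_m,\ldots,Y_n\},\quad \cY_n=\sigma\{Y_k:k\le n\},\quad
\cG_{m,n}=\sigma\{X_k:k\le m\}\vee\cY_n,\quad \cG_n=\bigcap_{m\le n}\cG_{m,n}.
\]

The space $\cP(E)$ of probability measures carries the weak topology, and $\|\mu-\nu\|=\sup_{|f|\le1}|\mu(f)-\nu(f)|$. For $\mu\in\cP(E)$, let $\PP^\mu$ be the law of $(X_0,Y_1,X_1,Y_2,\ldots)$ when $X_0\sim\mu$. Under $\PP^\mu$, denote by
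\[
\QQ^\mu \text{ the law of }(Y_k)_{k\ge1},\qquad \QQ^\mu_n \text{ that of }(Y_1,\ldots,Y_n),\qquad \mu K_n \text{ that of }(Y_1,\ldots,Y_n,X_n).
\]
All of these are linear in $\mu$. A superscript $x$ stands for $\delta_x$.

When $E$ is countable we assume that $P$ is irreducible. We can then write $K(i,dy,\{j\})=M_{ij}(y)\varphi(dy)$ with $\varphi=\QQ^\lambda_1$, or with the counting measure if $F$ is countable. For a word $w=(y_1,\ldots,y_n)$ we put $M(w)=M(y_1)\cdots M(y_n)$.

Disintegrations and Lebesgue decompositions of kernels between Polish spaces can be chosen jointly Borel in the parameter \cite[Chapter 1]{Kal17}. In particular, there is a Borel function $g(\mu,\nu,x)\in[0,\infty)$ such that, for all $\mu,\nu\in\cP(E)$, the absolutely continuous part of $\mu$ with respect to $\nu$ has density $g(\mu,\nu,\cdot)$ and equals the restriction of $\mu$ to $\{g(\mu,\nu,\cdot)>0\}$.

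\subsection{Nonlinear filtering}

Fix a Borel map $\Phi:\cP(E)\times F\to\cP(E)$ such that $\Phi(\mu,Y_1)=\PP^\mu(X_1\in\cdot\,|Y_1)$, $\PP^\mu$-a.s., for every $\mu$. Let $\Phi_n(\mu,y_1,\ldots,y_n)$ be its $n$-fold iterate, and put
\[
\pi^\mu_n=\Phi_n(\mu,Y_1,\ldots,Y_n),\qquad \pi_n=\pi_n^\lambda,\qquad d_n(x)=\EE^x\|\pi^x_n-\pi_n\|.
\]
The following standard facts are proved in the Appendix.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(1)] Let $\cH$ be a $\sigma$-field, possibly on an extended probability space, such that $(X_m,Y_{m+1},X_{m+1},\ldots)$ has law $\PP^{X_m}$ given $\cH\vee\sigma\{X_m\}$. Put $\rho=\PP(X_m\in\cdot\,|\cH)$. Then this sequence has law $\PP^\rho$ given $\cH$, and
\[
\PP(X_{m+n}\in\cdot\,|\cH\vee\cF^Y_{m+1,m+n})=\Phi_n(\rho,Y_{m+1},\ldots,Y_{m+n}).
\]
\item[(2)] $\EE^\mu\|\pi^\mu_n-\pi^\nu_n\|\le2\|\mu-\nu\|$.
\item[(3)] $\EE^\mu\|\pi^\mu_n-\pi_n\|=\|\mu K_n-\QQ^\mu_n\otimes\Phi_n(\lambda,\cdot)\|\le\mu(d_n)$.
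\item[(4)] If $\QQ^{\mu^1}=\cdots=\QQ^{\mu^k}$ and $\mu=\sum_ap_a\mu^a$ is a convex combination, then $\pi^\mu_n=\sum_ap_a\pi^{\mu^a}_n$, $\PP^\mu$-a.s.
\end{enumerate}
\end{lem}

By (1), $(\pi^\mu_n)$ is a Markov chain under $\PP^\mu$. Its kernel $\sPi(\mu,\cdot)$ is the law of $\pi^\mu_1$. If $\sM\in\cP(\cP(E))$ has barycenter $\mu$, then $\sM\sPi$ has barycenter $\mu P$. By an \emph{invariant measure of the filter} we mean a solution of $\sM\sPi=\sM$ with barycenter $\lambda$. The last requirement is automatic if $P$ has no other invariant law, as is the case for countable and for positive Harris signals.

\subsection{Main results}

Let $\Gamma_n$ be the conditional law of $(X_0,X_n)$ given $Y_1,\ldots,Y_n$, and let $\Gamma_n',\Gamma_n''$ be its marginals. Define
\[
\beta_n=\tfrac12\|\Gamma_n-\Gamma_n'\otimes\Gamma_n''\|=\tfrac12\,\EE\big(\|\pi^{X_0}_n-\pi_n\|\,\big|\,\cF^Y_{1,n}\big).
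\]
If $E$ is countable and the word $w$ is observed, then $\Gamma_n(i,j)=\lambda_iM_{ij}(w)/\lambda M(w)1$.

\begin{cond}{D}
$\PP(\beta_n<1)>0$ for some $n\ge1$.
\end{cond}

This only excludes models in which $\Gamma_n$ is always singular to the product of its marginals. It holds if $E$ is countable, or if the signal is positive Harris and the observations have a density. It also holds if the signal has a transition density and $Y_n$ is any function of $X_n$, with or without noise (Lemma~\ref{lem:D}).

\begin{thm}\label{thm:rank}
For every model there is an $r\in\{1,2,\ldots\}\cup\{\infty\}$, its rank, such that
\[
\beta_n\ge1-1/r\quad\text{a.s. for all }n,\qquad \EE\beta_n\to1-1/r.
\]
The rank is finite if and only if Condition (D) holds.
\end{thm}

The symmetric group $S_r$ acts on the simplex $\Delta_r=\cP(\{1,\ldots,r\})$ by $(\tau p)(\tau(a))=p(a)$.

\begin{thm}\label{thm:class}
Assume Condition (D), and let $r$ be the rank. There are $\cY_0$-measurable, mutually singular random probability measures $e^1_0,\ldots,e^r_0$ on $E$ and a transitive subgroup $G\subset S_r$ with the following property. For $m\in\cP(\Delta_r)$, let $\sM_m$ be the law of
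\[
\sum_{a=1}^rp(a)\,e^a_0,\qquad\text{where $p\sim m$ is independent of the observations.}
\]
Then $m\mapsto\sM_m$ is an affine bijection from the $G$-invariant probability measures on $\Delta_r$ onto the invariant measures of the filter. In particular, the extreme invariant measures are in bijection with $\Delta_r/G$.
\end{thm}

These two theorems are proved in Section~\ref{sec:class}. Every transitive group occurs (Example~\ref{ex:group}).

We turn to uniqueness. Say that $\mu,\nu\in\cP(E)$ \emph{merge} if $\mu K_n$ and $\nu K_n$ are not mutually singular for some $n$.

\begin{cond}{H}
$\PP(\beta_n<1/2)>0$ for some $n\ge1$.
\end{cond}

\begin{cond}{M}
There is a Borel set $E_0$ with $\lambda(E_0)=1$ such that any two probability measures $\mu,\nu$ on $E_0$ with $\QQ^\mu=\QQ^\nu$ merge.
\end{cond}

Let $\mathsf d(\sM,\sM')$ be the supremum of $|\sM(f)-\sM'(f)|$ over Borel functions $f$ with $|f|\le1$ and $|f(\mu)-f(\nu)|\le\|\mu-\nu\|$. Convergence in $\mathsf d$ implies weak convergence.

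\begin{thm}\label{thm:crit}
Under Condition (D), the following are equivalent:
\begin{enumerate}
\item[(1)] The filter has a unique invariant measure $\sM$.
\item[(2)] Condition (H) holds.
\item[(3)] Condition (M) holds.
\item[(4)] The filter is stable: $\EE\|\pi^{X_0}_n-\pi_n\|\to0$.
\end{enumerate}
Without any assumption, (2) and (4) are equivalent and imply (D). The constant $1/2$ is sharp.

Suppose (1)--(4) hold and $\sM_0$ has barycenter $\mu$. If $\|\mu P^n-\lambda\|\to0$, then $\mathsf d(\sM_0\sPi^n,\sM)\to0$. If $\|n^{-1}\sum_{k=1}^n\mu P^k-\lambda\|\to0$, then $\mathsf d(n^{-1}\sum_{k=1}^n\sM_0\sPi^k,\sM)\to0$.
\end{thm}

For a positive Harris signal the last hypothesis holds for every $\mu$, and so does the preceding one if the signal is aperiodic.

If $E$ and $F$ are countable, Condition (H) asks for one word $w$ for which a single explicit inequality holds. The states $i$ and $j$ then merge if and only if $M_{ik}(w)M_{jk}(w)>0$ for some word $w$ and some state $k$.

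\begin{cond}{P}
For all $i,j\in E$, either $\QQ^i\perp\QQ^j$, or $\delta_i$ and $\delta_j$ merge.
\end{cond}

\begin{cond}{R}
There is a product probability measure $\vartheta$ on $E\times E$ such that, for every $\varepsilon>0$, we have $\PP(\|\Gamma_n-\vartheta\|<\varepsilon)>0$ for some $n$.
\end{cond}

For countable $F$, Condition (R) says that the closure of the cone $\{cM(w):c\ge0,\ w\text{ a word}\}$ in the norm $\sum_{i,j}\lambda_i|A_{ij}|$ contains a matrix of rank one. For finite $E$ this is the condition of Kochman and Reeds.

\begin{thm}\label{thm:count}
Let $E$ be countable and $F$ arbitrary. Then Condition (D) holds, and each of Conditions (H), (P) and (R) is necessary and sufficient for unique ergodicity of the filter. Kaijser's Conditions (B1) and (B) are not necessary, even if $P$ is aperiodic and $F=\{0,1\}$.
\end{thm}

\begin{thm}\label{thm:fin}
Let $E$ be finite.
\begin{enumerate}
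\item[(1)] If the filter is uniquely ergodic, there are $C,c>0$ such that $\EE^\mu\|\pi_n^\mu-\pi_n\|\le Ce^{-cn}$ for all $\mu$ and $n$.
\item[(2)] If $F$ is finite and the matrices $M(y)$ are rational, then unique ergodicity is decidable in time polynomial in the size of the input. The same therefore holds for the condition of Kochman and Reeds.
\end{enumerate}
\end{thm}

The last three theorems are proved in Section~\ref{sec:crit}, apart from the counterexamples, which are in Section~\ref{sec:ex}.

\section{The structure of the maximal filter}\label{sec:max}

Condition (D) is assumed throughout this section. Following \cite{Kun71,CvH10}, consider the stationary processes
\[
\pimin_n=\PP(X_n\in\cdot\,|\cY_n),\qquad \pimax_n=\PP(X_n\in\cdot\,|\cG_n),
\]
and their approximations
\[
\nu_n=\PP(X_0\in\cdot\,|\cF^Y_{-n+1,0})=\pi_n\circ\Theta^{-n},\qquad
\mu_n=\PP(X_0\in\cdot\,|\cG_{-n,0})=\pi_n^{X_0}\circ\Theta^{-n}.
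\]
By martingale convergence, $\nu_n\to\pimin_0$ and $\mu_n\to\pimax_0$ weakly a.s. Our goal is to show that $\pimax_0$ is uniformly distributed on finitely many mutually singular measures, given $\cY_0$.

\subsection{Convergence in total variation}

\begin{lem}\label{lem:tv}
We have $\EE\|\mu_n-\pimax_0\|\to0$ and $\EE\|\nu_n-\pimin_0\|\to0$. Moreover, $\pimax_0\ll\pimin_0$ a.s.
\end{lem}

\begin{proof}
Choose $N$ with $\PP(\beta_N<1)>0$, and define the events
\[
A=\{g(\pi_N^{X_0},\pi_N,X_N)>0\},\qquad A_k=\Theta^kA,\qquad B_m=\bigcup_{k=N}^mA_k.
\]
Thus $A_k$ is the event $A$ for the time interval $[-k,-k+N]$. Since $\pi^{X_0}_N$ and $\pi_N$ are not a.s.\ mutually singular, $\PP(A)>0$. By ergodicity, $\PP(B_m)\to1$.

We first claim that
\begin{equation}\label{eq:ac}
\PP(A_k\cap\{X_0\in\cdot\}\,|\,\cG_{-k,0})\ll\nu_k\quad\text{a.s.},\qquad k\ge N.
\end{equation}
Shift time by $k$ and condition on $X_0=x$. Write $w$ for the first $N$ observations and $v$ for the next $k-N$. On the event $A$, the law of $(w,v,X_k)$ under $\PP^x$ is $\QQ^x_N(dw)\,(\rho_wK_{k-N})(dv,dx')$, where $\rho_w$ is the absolutely continuous part of $\Phi_N(\delta_x,w)$ with respect to $\Phi_N(\lambda,w)$. This measure is absolutely continuous with respect to
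\[
\QQ^x_N(dw)\,(\Phi_N(\lambda,w)K_{k-N})(dv,dx')
=\QQ^x_N(dw)\,\QQ_{k-N}^{\Phi_N(\lambda,w)}(dv)\,\Phi_k(\lambda,w,v)(dx').
\]
It therefore vanishes on every Borel set whose $(w,v)$-sections are $\Phi_k(\lambda,w,v)$-null. This proves \eqref{eq:ac}.

Fix $m\ge N$ and let $\gamma=m^{-1}\sum_{k=1}^m\nu_k$, which is $\cF^Y_{-m+1,0}$-measurable. On $\cG_{-m,0}\otimes\cB(E)$ consider the measures
\[
\tilde\PP(d\omega,dx)=\PP(d\omega)\gamma(\omega,dx),\qquad
\Lambda(C)=\PP(B_m\cap\{(\omega,X_0(\omega))\in C\}).
\]
As $\cG_{-m,0}\subset\cG_{-k,0}$ for $k\le m$, \eqref{eq:ac} gives $\Lambda\ll\tilde\PP$. Let $f$ be the density. For a $\sigma$-field $\cH$ with $\cF^Y_{-m+1,0}\subset\cH\subset\cG_{-m,0}$, put $f_\cH=\tilde\EE(f|\cH\otimes\cB(E))$. Integrating over rectangles shows that $f_\cH\gamma=\PP(B_m\cap\{X_0\in\cdot\}|\cH)$. Hence
\begin{equation}\label{eq:dec}
\PP(X_0\in\cdot\,|\cH)=f_\cH\gamma+\text{a nonnegative measure of expected mass }\PP(B_m^c).
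\end{equation}

Along $\cH=\cG_{-n,0}$, $n\ge m$, the functions $f_\cH$ form a reverse martingale, so they converge in $L^1(\tilde\PP)$. By \eqref{eq:dec},
\[
\limsup_{n,l\to\infty}\EE\|\mu_n-\mu_l\|\le2\PP(B_m^c).
\]
As $m$ is arbitrary, the left side is zero. The norm is weakly lower semicontinuous, so Fatou's lemma gives $\EE\|\mu_n-\pimax_0\|\le\liminf_l\EE\|\mu_n-\mu_l\|\to0$. The same argument with the martingale along $\cH=\cF^Y_{-n+1,0}$ applies to $\nu_n$.

Finally, $f_{\cY_0}$ is a conditional expectation of $f_{\cG_0}\ge0$, so $f_{\cG_0}$ vanishes a.e.\ where $f_{\cY_0}$ does. Thus $f_{\cG_0}\gamma\ll f_{\cY_0}\gamma\le\pimin_0$ a.s. By \eqref{eq:dec}, the singular part of $\pimax_0$ has expected mass at most $\PP(B_m^c)$, for every $m$.
\end{proof}

\begin{lem}\label{lem:rec}
Almost surely, $\pimin_n=\Phi_n(\pimin_0,Y_1,\ldots,Y_n)$ and $\pimax_n=\Phi_n(\pimax_0,Y_1,\ldots,Y_n)$.
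\end{lem}

\begin{proof}
The first identity is Lemma~\ref{lem:basic}(1). That lemma also gives
\[
\PP(X_n\in\cdot\,|\cG_{-k,n})=\Phi_n(\mu_k,Y_1,\ldots,Y_n).
\]
As $k\to\infty$, the left side tends weakly to $\pimax_n$. By Lemma~\ref{lem:basic}(2), applied given $\cG_{-k,0}$, the expected distance from the right side to $\Phi_n(\pimax_0,Y_1,\ldots,Y_n)$ is at most $2\EE\|\mu_k-\pimax_0\|\to0$.
\end{proof}

\subsection{The likelihood ratio is constant}

The relative entropy between two filters decreases on average \cite{COC99}. For stationary filters it cannot decrease strictly, and the next lemma extracts the consequences without assuming that it is finite.

\begin{lem}\label{lem:const}
There is a real constant $r\ge1$ such that the pair $(\mu,\nu)=(\pimax_0,\pimin_0)$ a.s.\ has the following properties, where $h=g(\mu,\nu,\cdot)=d\mu/d\nu$:
\begin{enumerate}
\item[(1)] $h\in\{0,r\}$, $\nu$-a.e.
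\item[(2)] $g(\pi^\mu_n,\pi^\nu_n,X_n)=h(X_0)$, $\PP^\nu$-a.s., for every $n$.
\item[(3)] $\QQ^\mu=\QQ^\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $L_n=g(\pimax_n,\pimin_n,X_n)$ is stationary. It is a.s.\ positive, because $X_n$ has law $\pimax_n\ll\pimin_n$ given $\cG_n$. Put $h_n=g(\pi^\mu_n,\pi^\nu_n,X_n)$. Since $\int g(\alpha,\alpha',x)\alpha'(dx)\le1$ for all $\alpha,\alpha'$, we have
\begin{equation}\label{eq:le1}
\EE^\nu(h_n|\cF^Y_{1,n})\le1.
\end{equation}
By Lemmas~\ref{lem:basic}(1) and~\ref{lem:rec},
\begin{equation}\label{eq:ratio}
\EE(L_n/L_0|\cG_0)=\EE^\mu\big(h_n/h(X_0)\big)=\EE^\nu\big(h_n1_{\{h(X_0)>0\}}\big)\le\EE^\nu h_n\le1.
\end{equation}
Identically distributed positive random variables with $\EE(L_n/L_0)\le1$ are a.s.\ equal (Lemma~\ref{lem:ratio}). By ergodicity, all $L_n$ equal one constant $r$.

For almost every $(\mu,\nu)$ we thus have $h(X_0)=h_n=r$, $\PP^\mu$-a.s., that is, $\PP^\nu$-a.s.\ on $\{h(X_0)>0\}$. This gives (1), and $r\ge1$ because $\nu(h)=1$. Equality holds throughout \eqref{eq:ratio}, so $h_n=0$, $\PP^\nu$-a.s.\ on $\{h(X_0)=0\}$. This gives (2). Finally, $d\QQ^\mu_n/d\QQ^\nu_n=\EE^\nu(h(X_0)|\cF^Y_{1,n})$ is at most $1$ by (2) and \eqref{eq:le1}. It must therefore equal $1$, which gives (3).
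\end{proof}

\subsection{Finitely many values}

\begin{prop}\label{prop:frame}
The constant $r$ is an integer. There are $\cY_0$-measurable random probability measures $e^1_0,\ldots,e^r_0$ and a $\cY_1$-measurable random permutation $\sigma\in S_r$ such that, with $e^a_n=e^a_0\circ\Theta^n$, almost surely:
\begin{enumerate}
\item[(1)] The measures $e^1_n,\ldots,e^r_n$ are mutually singular. Given $\cY_n$, the measure $\pimax_n$ is uniformly distributed among them. In particular, their average is $\pimin_n$.
\item[(2)] $\QQ^{e^a_n}=\QQ^{\pimin_n}$ for every $a$.
\item[(3)] $\Phi(e^a_0,Y_1)=e_1^{\sigma(a)}$ for every $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Z_n=\pimax_n$. Given $\cG_n$, the future observations have law $\QQ^{Z_n}=\QQ^{\pimin_n}$, which is $\cY_n$-measurable. Therefore
\begin{equation}\label{eq:noinfo}
\PP(Z_n\in\cdot\,|\cY_k)=\PP(Z_n\in\cdot\,|\cY_n),\qquad k\ge n.
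\end{equation}
Extend the probability space by a sequence $Z'=(Z'_n)_{n\le0}$ which, given $\cY_0$, is independent of $(X,Y)$ and has the conditional law of $(Z_n)_{n\le0}$.

Fix $n\ge1$. By \eqref{eq:noinfo}, the law of $Z'_{-n}$ given $(X,Y)$ is $\cY_{-n}$-measurable. So $Z'_{-n}$ and $(X,Y)$ are conditionally independent given $\cY_{-n}$. It follows that, given $\cY_{-n}$ and $Z'_{-n}$, the sequence $(X_{-n},Y_{-n+1},X_{-n+1},\ldots)$ has law $\PP^{\pimin_{-n}}$. Now $Z'$ has the same joint law with $(Y_k)_{k\le0}$ as $(Z_k)_{k\le0}$ does. Hence the pair $(Z'_{-n},\pimin_{-n})$ has the properties in Lemma~\ref{lem:const}, and $Z'_0=\Phi_n(Z'_{-n},Y_{-n+1},\ldots,Y_0)$. Property (2) of that lemma yields
\begin{equation}\label{eq:copy}
g(Z'_0,\pimin_0,X_0)=g(Z'_{-n},\pimin_{-n},X_{-n})\quad\text{a.s.}
\end{equation}

Define the random sets $S=\{g(Z_0,\pimin_0,\cdot)>0\}$ and $S'=\{g(Z'_0,\pimin_0,\cdot)>0\}$. By \eqref{eq:copy}, the event $\{X_0\in S'\}$ belongs to $\cG_{-n,0}\vee\sigma\{Z'\}$ up to a null set. Given this $\sigma$-field, $S'$ is known and $X_0$ has law $\mu_n$. Thus $\mu_n(S')\in\{0,1\}$ a.s. Letting $n\to\infty$ and using Lemma~\ref{lem:tv}, we get $Z_0(S')\in\{0,1\}$ a.s.

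By Lemma~\ref{lem:const}(1), $Z_0=r1_S\pimin_0$ and $Z'_0=r1_{S'}\pimin_0$. So $\pimin_0(S)=\pimin_0(S')=1/r$, and
\[
Z'_0(S)=r\pimin_0(S\cap S')=Z_0(S')\in\{0,1\}.
\]
The value $1$ means that $Z'_0=Z_0$, and the value $0$ that $Z_0'\perp Z_0$. Since $\EE(Z'_0|X,Y)=\pimin_0$,
\[
\PP(Z'_0=Z_0|X,Y)=\EE(Z'_0(S)|X,Y)=\pimin_0(S)=1/r.
\]
In other words, almost every point of the conditional law of $Z_0$ given $\cY_0$ is an atom of mass $1/r$. Hence $r$ is an integer and there are exactly $r$ atoms, which are mutually singular. They can be listed measurably by means of a Borel embedding of $\cP(E)$ in $\mathbb R$. This proves (1), and (2) follows from Lemma~\ref{lem:const}(3).

Given $\cY_1$, the measure $Z_0$ is uniform on $\{e^a_0\}$ by \eqref{eq:noinfo}, while $Z_1=\Phi(Z_0,Y_1)$ is uniform on $\{e^a_1\}$. So $\Phi(\cdot,Y_1)$ maps the first set bijectively onto the second, which is (3).
\end{proof}

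\section{Proof of Theorems \ref{thm:rank} and \ref{thm:class}}\label{sec:class}

\subsection{Proof of Theorem \ref{thm:rank}}

If Condition (D) fails, then $\beta_n=1$ a.s.\ and we take $r=\infty$. Otherwise take $r$ from Proposition~\ref{prop:frame}. By Lemma~\ref{lem:tv},
\[
2\EE\beta_n=\EE\|\mu_n-\nu_n\|\longrightarrow\EE\|\pimax_0-\pimin_0\|=2(1-1/r).
\]
Since $\pi^{X_0}_n=\PP(X_n\in\cdot\,|\cG_{0,n})$, we have $\pimax_n=\EE(\pi^{X_0}_n|\cG_n)$. Let $S_1,\ldots,S_r$ be disjoint sets carrying $e^1_n,\ldots,e^r_n$. Jensen's inequality gives
\[
\EE(\|\pi^{X_0}_n-\pi_n\|\,|\cY_n)\ge\frac1r\sum_a\|e^a_n-\pi_n\|\ge\frac2r\sum_a(1-\pi_n(S_a))\ge2(1-1/r).
\]
Conditioning on $\cF^Y_{1,n}$ yields $\beta_n\ge1-1/r$. \qed

\subsection{The group}

The permutation $\sigma$ depends on the order in which the measures $e^a_0$ are listed. Replacing $e^a_0$ by $e_0^{\tau(a)}$, for a $\cY_0$-measurable $\tau\in S_r$, turns $\sigma$ into $(\tau\circ\Theta)^{-1}\sigma\tau$. Let $G$ be the smallest subgroup of $S_r$ that contains $\sigma$ a.s., and fix a listing for which $|G|$ is minimal. This is the minimal cocycle construction of \cite{Zim76}, restricted to adapted relabelings; compare \cite{BPS24}.

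Write $\pimax_n=e_n^{\zeta_n}$. Then $\zeta_0$ is uniform and $\zeta_1=\sigma(\zeta_0)$. If $O$ is an orbit of $G$, the event $\{\zeta_0\in O\}$ is shift invariant and has probability $|O|/r$. By ergodicity, $G$ is transitive.

\begin{lem}\label{lem:min}
Let $V$ be a $\cY_0$-measurable random element of $\cP(\Delta_r)$ with $V\circ\Theta=\sigma V$ a.s. Then $V$ is a.s.\ equal to a nonrandom $G$-invariant measure.
\end{lem}

\begin{proof}
The orbit $GV$ is shift invariant, so it is a.s.\ a fixed orbit $Gm$. Write $V=\tau m$ with $\tau\in G$ measurable with respect to $\cY_0$. Then $(\tau\circ\Theta)^{-1}\sigma\tau$ lies a.s.\ in the stabilizer of $m$ in $G$. By minimality, this stabilizer is all of $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

We use the following observation twice. Let $p\in\Delta_r$ be random and conditionally independent of $Y_1$ given $\cY_0$, and let $\rho=\sum_ap(a)e^a_0$. By Proposition~\ref{prop:frame} and Lemma~\ref{lem:basic}(4), the law of $Y_1$ given $p$ and $\cY_0$ is $\QQ_1^{\pimin_0}=\QQ_1^\rho$, and
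\begin{equation}\label{eq:perm}
\Phi(\rho,Y_1)=\sum_a(\sigma p)(a)\,e^a_1\quad\text{a.s.}
\end{equation}

\emph{The map is well defined and injective.} Let $m$ be $G$-invariant, and let $p_0\sim m$ be independent of $Y$. Define $p_n$ for all $n\in\mathbb Z$ by $p_{n+1}=(\sigma\circ\Theta^n)p_n$. Each $p_n$ has law $m$ and is independent of $Y$, so $(p_n,Y_n)$ is stationary. Put $\rho_n=\sum_ap_n(a)e^a_n$. The variables $(\rho_k,Y_k)_{k\le n}$ are determined by $p_n$ and $\cY_n$. By the observation, $(\rho_n,Y_n)$ is a stationary Markov chain in which $Y_{n+1}\sim\QQ_1^{\rho_n}$ and $\rho_{n+1}=\Phi(\rho_n,Y_{n+1})$. Thus $\sM_m\sPi=\sM_m$.

By transitivity $\EE p_0$ is uniform, so $\sM_m$ has barycenter $\EE\pimin_0=\lambda$. The law of the chain $(\rho_n,Y_n)$ is determined by $\sM_m$. Since the $e_0^a$ are linearly independent, $p_0$ is a fixed function of $\rho_0$ and $(Y_k)_{k\le0}$. Hence $\sM_m$ determines $m$.

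\emph{The map is onto.} Let $\sM$ be an invariant measure of the filter. Consider the Markov chain $(\rho_n,X_n,Y_n)$ with
\[
(Y_{n+1},X_{n+1})\sim K(X_n,\cdot),\qquad \rho_{n+1}=\Phi(\rho_n,Y_{n+1}).
\]
By Lemma~\ref{lem:basic}(1), it preserves the law $\sM(d\rho)\rho(dx)$ of $(\rho_n,X_n)$. Take the corresponding stationary version indexed by $\mathbb Z$. Then $(X,Y)$ has law $\PP$.

Let $\cH_n=\sigma\{\rho_k,Y_k:k\le n\}$. For each $k$, the law of $X_0$ given $\rho_{-k},Y_{-k+1},\ldots,Y_0$ is $\rho_0$. These $\sigma$-fields increase to $\cH_0$, so
\begin{equation}\label{eq:rho}
\rho_0=\PP(X_0\in\cdot\,|\cH_0).
\end{equation}
On the other hand, $\cH_{-k}\vee\cG_{-k,0}$ contains $\cH_0$, and by the Markov property $X_0$ has law $\mu_k$ given this $\sigma$-field. Thus $\rho_0=\EE(\mu_k|\cH_0)$ for all $k$. Letting $k\to\infty$ and using stationarity,
\[
\rho_n=\EE(\pimax_n|\cH_n)=\sum_ap_n(a)e^a_n,\qquad p_n(a):=\PP(\zeta_n=a|\cH_n).
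\]
Given $\cH_0$, the law of $Y_1$ is $\QQ_1^{\rho_0}=\QQ_1^{\pimin_0}$. So $p_0$ is conditionally independent of $Y_1$ given $\cY_0$, and \eqref{eq:perm} gives $p_1=\sigma p_0$. Consequently $V=\PP(p_0\in\cdot\,|\cY_0)$ satisfies
\[
V\circ\Theta=\PP(p_1\in\cdot\,|\cY_1)=\sigma\,\PP(p_0\in\cdot\,|\cY_1)=\sigma V.
\]
By Lemma~\ref{lem:min}, $V$ is a nonrandom $G$-invariant measure $m$. Hence $p_0\sim m$ is independent of $\cY_0$, and $\sM=\sM_m$.

The map is clearly affine, and the extreme $G$-invariant measures are the uniform measures on orbits. \qed

\section{Proof of Theorems \ref{thm:crit}, \ref{thm:count} and \ref{thm:fin}}\label{sec:crit}

\subsection{Proof of Theorem \ref{thm:crit}}

By Theorem~\ref{thm:rank}, each of (2) and (4) is equivalent to $r=1$, with no assumption on the model. Under Condition (D) so is (1), since $\Delta_r/G$ is a single point only for $r=1$. Sharpness is shown in Example~\ref{ex:group}.

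\emph{Proof of $(4)\Rightarrow(3)$.} As $\lambda(d_n)\to0$, there is a subsequence along which $d_n\to0$ on a Borel set $E_0$ with $\lambda(E_0)=1$. Let $\mu,\nu$ be probability measures on $E_0$. By Lemma~\ref{lem:basic}(3) and bounded convergence,
\begin{equation}\label{eq:merge}
\|\mu K_n-\nu K_n\|=\|\QQ^\mu_n-\QQ^\nu_n\|+o(1)\longrightarrow\|\QQ^\mu-\QQ^\nu\|
\end{equation}
along this subsequence. So $\mu$ and $\nu$ merge unless $\QQ^\mu\perp\QQ^\nu$.

\emph{Proof of $(3)\Rightarrow(1)$.} Suppose $2\le r<\infty$ and $\lambda(E_0)=1$. Almost surely $\pimin_0(E_0)=1$, so $e^1_0$ and $e^2_0$ are carried by $E_0$. Both have the observation law $\QQ^{\pimin_0}$, which is the law of $(Y_k)_{k\ge1}$ given $\cY_0$. By Proposition~\ref{prop:frame}(3), $\Phi_n(\cdot,Y_1,\ldots,Y_n)$ maps them to two distinct, hence mutually singular, members of $\{e^a_n\}$. Therefore $\|e^1_0K_n-e^2_0K_n\|=2$ for all $n$, a.s., and Condition (M) fails.

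\emph{Convergence.} Let $r=1$, so that $\sM$ is the law of $\pimin_0$. For $f$ as in the definition of $\mathsf d$, Lemma~\ref{lem:basic}(3) and $0\le d_n\le2$ give
\[
|\sM_0\sPi^n(f)-\EE^\mu f(\pi_n)|\le\int\EE^\nu\|\pi^\nu_n-\pi_n\|\,\sM_0(d\nu)\le\mu(d_n)\le\lambda(d_n)+\|\mu-\lambda\|.
\]
Also $|\EE^\mu f(\pi_n)-\EE f(\pi_n)|\le\|\mu-\lambda\|$ and $|\EE f(\pi_n)-\sM(f)|\le\EE\|\nu_n-\pimin_0\|$. Hence
\[
\mathsf d(\sM_0\sPi^n,\sM)\le2\|\mu-\lambda\|+\varepsilon_n,
\]
where $\varepsilon_n\to0$ does not depend on $\sM_0$. Apply this with $\sM_0\sPi^k$ in place of $\sM_0$, and let $k\to\infty$ and then $n\to\infty$. This proves the first convergence statement. For the second, apply it to $\mathsf A_k=k^{-1}\sum_{j=1}^k\sM_0\sPi^j$ and use $\mathsf d(\mathsf A_k\sPi^n,\mathsf A_k)\le2n/k$. \qed

\subsection{Proof of Theorem \ref{thm:count}}

Condition (D) holds by Lemma~\ref{lem:D}(1), so Theorem~\ref{thm:crit} applies. As $\lambda$ charges every state, the set $E_0$ is always $E$.

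If the filter is uniquely ergodic, \eqref{eq:merge} gives Condition (P). Conversely, assume (P) and let $\QQ^\mu=\QQ^\nu$. These laws are countable mixtures, so there are $i,j$ with $\mu_i\nu_j>0$ and $\QQ^i\not\perp\QQ^j$. Then $\delta_i$ and $\delta_j$ merge, and hence so do $\mu$ and $\nu$. Thus Condition (M) holds.

For a product probability measure $\vartheta$, the triangle inequality gives $2\beta_n\le3\|\Gamma_n-\vartheta\|$. So (R) implies (H). Conversely, suppose $\EE\beta_n\to0$. Choose finite sets $E_l\subset E$ with $\lambda(E_l^c)\le8^{-l}$, and let
\[
\mathcal C=\{\alpha\in\cP(E):\alpha(E_l^c)\le2^{-l}\text{ for all }l\ge1\}.
\]
This set is compact in total variation. As $\Gamma_n'$ and $\Gamma''_n$ have mean $\lambda$, Markov's inequality shows that both lie in $\mathcal C$ with probability at least $1/3$. Given $k$, for large $n$ they do so and $\beta_n<1/k$ with positive probability. Cover the compact set $\mathcal C_2=\{\alpha\otimes\alpha':\alpha,\alpha'\in\mathcal C\}$ by finitely many balls of radius $1/k$. We obtain $\vartheta_k\in\mathcal C_2$ with $\PP(\|\Gamma_n-\vartheta_k\|<3/k)>0$. Any limit point of $(\vartheta_k)$ satisfies Condition (R).

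The statement about (B1) and (B) is Proposition~\ref{prop:kaijser}. \qed

\subsection{Proof of Theorem \ref{thm:fin}}

\emph{Part (1).} We use the exterior power argument that \cite{BFPP19} applies to quantum trajectories. We may assume $|E|\ge2$. Let $s(A)=\|\wedge^2A\|$ be the product of the two largest singular values of $A$. It is submultiplicative and homogeneous of degree two.

For $\Gamma\in\cP(E\times E)$ with marginals $\Gamma',\Gamma''$,
\[
\Gamma_{ij}-\Gamma'_i\Gamma''_j=\sum_{k,l}(\Gamma_{ij}\Gamma_{kl}-\Gamma_{il}\Gamma_{kj}).
\]
So $\|\Gamma-\Gamma'\otimes\Gamma''\|$ is at most a constant times $s(\Gamma)$. Conversely, $s(\Gamma)\le\|\Gamma-\Gamma'\otimes\Gamma''\|$, since the largest singular value of $\Gamma$ is at most $1$ and the second is at most the distance to any rank one matrix.

The word $w$ has density $\lambda M(w)1$, and $\Gamma_n=\operatorname{diag}(\lambda)M(w)/\lambda M(w)1$. As $\operatorname{diag}(\lambda)$ is invertible, $\EE\beta_n^{1/2}$ is bounded above and below by constant multiples of
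\[
a_n=\int s(M(w))^{1/2}\,\varphi^{\otimes n}(dw).
\]
Unique ergodicity gives $a_n\to0$. Since $a_{m+n}\le a_ma_n$, the convergence is exponential. By Lemma~\ref{lem:basic}(3),
\[
\EE^\mu\|\pi^\mu_n-\pi_n\|\le\frac{\lambda(d_n)}{\min_i\lambda_i}\le\frac{2\EE\beta_n^{1/2}}{\min_i\lambda_i}.
\]

\emph{Part (2).} Let $W$ be the smallest subspace of $\mathbb R^E$ that contains the vector $1$ and is invariant under every $M(y)$. It is spanned by the vectors $M(w)1$, and a basis can be computed in polynomial time \cite{Tze92}. For nonnegative row vectors $\mu,\nu$, the finite measures $\QQ^\mu$ and $\QQ^\nu$ are equal if and only if $(\mu-\nu)v=0$ for all $v\in W$.

Form the directed graph on $E\times E$ with an edge $(i,j)\to(k,l)$ whenever $M_{ik}(y)M_{jl}(y)>0$ for some $y$. The states $i$ and $j$ merge if and only if the diagonal is reachable from $(i,j)$. So the set $D_i$ of states that do not merge with $i$ is computable in polynomial time. Consider the linear system
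\begin{equation}\label{eq:lp}
\mu,\nu\ge0,\qquad\mu_i\ge1,\qquad\nu_j=0\ \ (j\notin D_i),\qquad(\mu-\nu)v=0\ \ (v\in W).
\end{equation}
The device of singling out one state is taken from the distinguishability test of Chen and Kiefer \cite{CK14}.

If \eqref{eq:lp} has a solution, then $\QQ^i\le\QQ^\mu=\sum_{j\in D_i}\nu_j\QQ^j$. Hence $\QQ^i\not\perp\QQ^j$ for some $j\in D_i$, and Condition (P) fails. Conversely, if the filter is not uniquely ergodic, then by Theorem~\ref{thm:crit} there are $\mu,\nu$ with $\QQ^\mu=\QQ^\nu$ that do not merge. For any $i$ with $\mu_i>0$, the pair $(\mu/\mu_i,\nu/\mu_i)$ solves \eqref{eq:lp}.

Thus the filter is uniquely ergodic if and only if all $|E|$ systems \eqref{eq:lp} are infeasible. Feasibility of a rational linear system is decidable in polynomial time \cite{Kha79}. \qed

\section{Sufficient conditions and counterexamples}\label{sec:ex}

\subsection{Verifying Condition (D)}

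\begin{lem}\label{lem:D}
Suppose that, for some $n$ and some $\sigma$-finite measure $\kappa$ on $F^n\times E$, we have $\delta_xK_n\not\perp\kappa$ for all $x$ in a set of positive $\lambda$-measure. Then Condition (D) holds. In particular, it holds in each of these cases:
\begin{enumerate}
\item[(1)] $\lambda$ has an atom.
\item[(2)] $P$ is positive Harris and $K(x,dy,dx')=q(x,x',y)\varphi(dy)P(x,dx')$ with $\varphi$ $\sigma$-finite and $q\ge0$.
\item[(3)] $K(x,dy,dx')=P(x,dx')\Psi(x',dy)$ for an arbitrary kernel $\Psi$, and $P(x,\cdot)\ll\psi$ for all $x$ and some $\sigma$-finite $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $\kappa$ to be a probability measure, with conditional laws $\kappa_w$ on $E$ given $w\in F^n$. A measure $\theta$ with a density with respect to some product measure satisfies $\theta\ll\theta'\otimes\theta''$. So a measure that is singular to the product of its marginals is singular to every product measure.

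If $\beta_n=1$ a.s., it follows that $\Gamma_n\perp\lambda\otimes\kappa_w$ for almost every observed $w$. The law of $(X_0,w,X_n)$ is then carried by a Borel set all of whose $w$-sections are $\lambda\otimes\kappa_w$-null. This set is $\lambda\otimes\kappa$-null, so $\delta_xK_n\perp\kappa$ for $\lambda$-a.e.\ $x$, contrary to the hypothesis.

In case (1), take $\kappa=\delta_xK_1$ for an atom $x$. In case (3), take $\kappa=\psi(dx')\Psi(x',dy)$. In case (2), there is an $n$ such that $P^n(x,\cdot)\not\perp\lambda$ on a set of positive $\lambda$-measure. We have $\delta_xK_n\ll\varphi^{\otimes n}\otimes P^n(x,\cdot)$. Restrict $X_n$ to a set on which $P^n(x,\cdot)$ is nonzero and absolutely continuous with respect to $\lambda$. This shows that $\kappa=\varphi^{\otimes n}\otimes\lambda$ works.
\end{proof}

\subsection{Nondegeneracy and observability}

Condition (M) contains two familiar sufficient conditions. First, it holds trivially if the model is \emph{observable}, that is, if $\QQ^\mu=\QQ^\nu$ implies $\mu=\nu$. So observability implies unique ergodicity under Condition (D), and in particular for countable signals. In \cite{CvH10} this is proved for finite $E$, while a uniform version of observability is required for countable $E$.

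Second, suppose that $q>0$ in Lemma~\ref{lem:D}(2). Then $\mu K_n$ is equivalent to $\varphi^{\otimes n}\otimes\mu P^n$. If $P$ is aperiodic, any two initial laws therefore merge. This recovers the uniqueness theorem of \cite{vH09} for aperiodic Harris signals.

Condition (P) can often be checked by inspection.

\begin{example}
Kaijser \cite{Kai13} mentions a positive recurrent random walk on $\mathbb Z$, of which only the parity is observed, as a case where (B1), (B) and (C) are hard to verify. Suppose the walk is irreducible and its steps lie in $\{-1,0,1\}$. If $\QQ^i\not\perp\QQ^j$, then $i$ and $j$ can produce the same first observation, after which the two states have equal parity. They can then step towards each other, producing the same observations, until they meet. So Condition (P) holds and the filter is uniquely ergodic.
\end{example}

\subsection{Kaijser's conditions}

Let $E$ and $F$ be countable, and let $\|A\|=\sup_i\sum_j|A_{ij}|$. We use the formulation of Kaijser's conditions in \cite{CvH10}.

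\begin{cond}{B1}
There are $u:E\to[0,1]$ with $\sup u=1$, a measure $\varrho\in\cP(E)$ and words $w^k$ with $M(w^k)\ne0$ such that $\delta_xM(w^k)/\|M(w^k)\|\to u(x)\varrho$ in total variation for every $x$.
\end{cond}

For $x_0\in E$ and $\mathcal T\subset\cP(E)$, put $\mathcal T_{x_0}=\{\mu\in\mathcal T:\mu_{x_0}>\lambda_{x_0}/2\}$. Call $\mathcal T$ \emph{admissible} for $x_0$ if it is tight and $\sM_0(\mathcal T_{x_0})\ge\lambda_{x_0}/3$ for all $\sM_0$ with barycenter $\lambda$. Admissible sets exist \cite{Kai11}, and a tight superset of an admissible set is admissible.

\begin{cond}{B}
For every $b>0$ there is an $x_0$ with the following property. For every $\mathcal T$ admissible for $x_0$, some $w\in F^N$, $N\ge1$, satisfies $\delta_{x_0}M(w)1>0$ and $\|\Phi_N(\mu,w)-\Phi_N(\delta_{x_0},w)\|<b$ for all $\mu\in\mathcal T_{x_0}$.
\end{cond}

\begin{prop}\label{prop:kaijser}
There is a model with countable $E$, aperiodic $P$ and $F=\{0,1\}$ whose filter is uniquely ergodic, although (B1) and (B) both fail.
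\end{prop}

\begin{proof}
Let $E$ be the set of finite binary strings, including the empty string $\varnothing$. The signal is a buffer that emits its first letter and is refilled at random when empty:
\[
M_{yx,x}(y)=1,\qquad M_{\varnothing,x}(y)=4^{-|x|-1}\qquad(x\in E,\ y\in F),
\]
and all other entries are zero. The matrix $P$ is stochastic, irreducible and aperiodic. With $\lambda_x=\frac124^{-|x|}$ one checks that $\delta_\varnothing M(y)=\lambda M(y)=\lambda/2$. So $\lambda$ is invariant, and for a word $w$ of length $N$,
\[
\delta_xM(w)=\begin{cases}2^{|x|-N}\lambda&\text{if $x$ is a proper prefix of $w$,}\\ \delta_{x'}&\text{if }x=wx',\\0&\text{otherwise.}\end{cases}
\]
Thus $\pi_n=\lambda$ always, and $\pi_n^{X_0}=\lambda$ on $\{|X_0|<n\}$. By Theorem~\ref{thm:crit}(4), the filter is uniquely ergodic.

Suppose (B1) holds, and note that $\|M(w)\|=1$ for all $w$. If the lengths of the $w^k$ are unbounded, then $\delta_xM(w^k)\to0$ for every $x$ along a subsequence, so $u=0$. Otherwise some word $w$ occurs infinitely often, and $M(w)$ has rank one. But its rows $w0$ and $w1$ are distinct point masses. In both cases we have a contradiction.

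To refute (B), fix any $x_0$ and put
\[
\mu^x=(1-\varepsilon_x)\delta_{x_0}+\varepsilon_x\delta_x,\qquad\varepsilon_x=\min\{1/2,\,2^{|x_0|-|x|}\}.
\]
The family $\{\mu^x:x\in E\}$ is tight, so it lies in some admissible $\mathcal T$, and then in $\mathcal T_{x_0}$. Let $w$ be any word of length $N$ with $c=\delta_{x_0}M(w)1>0$. Then $c=\min\{1,2^{|x_0|-N}\}$. Put $\rho=\Phi_N(\delta_{x_0},w)$, choose a one-letter string $a$ with $\rho_a\le1/2$, and let $x=wa$. Since $\varepsilon_x=c/2$,
\[
\Phi_N(\mu^x,w)=(1-t)\rho+t\delta_a,\qquad t=\frac{\varepsilon_x}{\varepsilon_x+(1-\varepsilon_x)c}\ge\frac13.
\]
This measure is at distance $2t(1-\rho_a)\ge1/3$ from $\rho$. So (B) fails for $b=1/3$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\begin{example}\label{ex:group}
Let $G\subset S_r$ be transitive, $E=\{1,\ldots,r\}$ and $F=G$. Let the $Y_n$ be independent and uniform on $G$, and put $X_n=Y_n(X_{n-1})$. Then $\Gamma_n$ is uniform on the graph of a permutation, so $\beta_n=1-1/r$. As $\Phi(\mu,y)=y\mu$, the invariant measures of the filter are the $G$-invariant measures on $\Delta_r$. For $r=2$ this is essentially the counterexample recalled in \cite{KR06,CvH10}. There $\beta_n=1/2$ for all $n$ and uniqueness fails, so the strict inequality in Condition (H) cannot be weakened.
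\end{example}

\begin{example}
Without Condition (D), Condition (H) is not necessary, even for an aperiodic Harris signal. Let the $Y_n$ be independent standard Gaussian variables and $X_n=(X_{n-1}+Y_n)/2$. Then $\Gamma_n$ lies on a line and has nonatomic marginals, so $\beta_n=1$. But $X_0$ is $\cY_0$-measurable. The identity \eqref{eq:rho}, whose proof does not use (D), forces $\rho_0=\delta_{X_0}$. So the filter is uniquely ergodic.
\end{example}

\begin{example}
Without Condition (D), Condition (M) is not sufficient. Let the $Y_n$ be independent fair bits and $X_n=(Y_{n+1},Y_{n+2},\ldots)$. Then $\QQ^\mu=\mu$, so (M) holds. But $\delta_\lambda$ and the law of $\delta_{X_0}$ are distinct invariant measures of the filter.
\end{example}

\appendix
\section{Supplementary proofs}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The first claim of (1) follows by averaging over $X_m$. For $n=1$ the second is the definition of $\Phi$. The general case follows by induction, with $\cH\vee\sigma\{Y_{m+1}\}$ in place of $\cH$ at time $m+1$. In particular,
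\[
\mu K_n=\QQ^\mu_n\otimes\Phi_n(\mu,\cdot).
\]
Therefore
\[
\EE^\mu\|\pi_n^\mu-\pi^\nu_n\|=\|\mu K_n-\QQ^\mu_n\otimes\Phi_n(\nu,\cdot)\|\le\|\mu K_n-\nu K_n\|+\|\QQ^\nu_n-\QQ^\mu_n\|\le2\|\mu-\nu\|.
\]
This is (2), and the first equality with $\nu=\lambda$ is the identity in (3). The signed measure $\mu K_n-\QQ_n^\mu\otimes\Phi_n(\lambda,\cdot)$ is linear in $\mu$ and has norm $d_n(x)$ at $\mu=\delta_x$. This gives the inequality in (3). For (4), note that $\mu K_n=\sum_ap_a\mu^aK_n=\QQ_n^\mu\otimes\sum_ap_a\Phi_n(\mu^a,\cdot)$, and use uniqueness of the disintegration.
\end{proof}

\begin{lem}\label{lem:ratio}
If $L,L'\in(0,\infty)$ are identically distributed and $\EE(L'/L)\le1$, then $L=L'$ a.s.
\end{lem}

\begin{proof}
Put $U=\log L'-\log L$. Let $U_c$ be the same difference with each logarithm truncated to $[-c,c]$. Then $\EE U_c=0$, $U_c\to U$ as $c\to\infty$, and $U_c\le U^+\le e^U$, which is integrable. Fatou's lemma gives $\EE U\ge0$. Thus $\EE(e^U-1-U)\le0$. The integrand is positive unless $U=0$, so $U=0$ a.s.
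\end{proof}

\end{document}
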